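# Chess-Board Patterns of Arbitrary Size and the Number of Breathers Needed to Excite Them

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find exact multi-breather solutions of the focusing nonlinear Schrödinger equation (NLSE) that form chess-board patterns of any prescribed contrast and size. A collision of $2N$ breathers reproduces any given doubly periodic A-type solution, with error $O(e^{-N})$, over a number of cells proportional to $N^2$. We also prove that a board of width $W$ requires $(\kappa+o(1))W$ breathers, where $\kappa$ is an explicit elliptic integral. Above this threshold the error can be made exponentially small. Below it, no choice of eigenvalues and phases reproduces the pattern. At the threshold, the discrete eigenvalues must condense on the continuous bands of the infinite pattern.

---

Breathers are the elementary excitations of a plane wave in a focusing medium, and their collisions produce richer patterns than those of solitons. Liu, Yang, Yang and Akhmediev [1] found that two NLSE breathers with a frequency outside the modulation instability band can interfere in a chess-board pattern. This exact pattern has a built-in limitation. Its modulation amplitude times its envelope width is close to 2, so a large board is necessarily faint. Wider boards were obtained in [1] by simulation. Their infinite limit was associated with the doubly periodic A-type solutions [2] because two numerically computed spectra almost coincide.

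The A-type solutions have since been analysed in detail [3,4] and observed [5]. Much is also known about building extended waves from solitons, starting with the Korteweg–de Vries equation [6]. For the NLSE, $N$ solitons with alternating phases can imitate a plane or cnoidal wave over a width proportional to $N$ [7,8]. This evidence is numerical, and for the plane wave the residual decays as a power of $N$. The density of states of such condensates is described in [9]. Rigorous many-soliton and many-breather limits are given in [10–13], with error estimates in [10] on compact or slowly growing sets. To our knowledge, these works give neither exponential accuracy on linearly growing regions nor a lower bound on the number of breathers needed.

Here we obtain both, with matching constants for the width of the board. The construction borrows the alternating phases of [7]. It rests on the fact that the A-type solution is, in a precise sense, the square root of a two-breather Darboux transformation.

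We write the NLSE as

$$i\psi_z+\tfrac12\psi_{tt}+|\psi|^2\psi=0.\tag{1}$$

The infinite chess-board $\psi_A$ is the $t$-periodic solution with

$$\psi_A(0,t)=1-if(t),\qquad f=\rho\,\mathrm{cn}(\beta t,k),\qquad \rho=k\beta,\tag{2}$$

where $\beta>0$ and $0<k<1$. Its amplitude $\rho$ and period $D=4\mathbf K/\beta$ are arbitrary; $\mathbf K$ and $\mathbf E$ denote the complete elliptic integrals of modulus $k$. Put

$$a=\tfrac12\beta\big(\sqrt{1-k^2}+ik\big),\qquad A=\sup|\psi_A|.$$

Then $\psi_A$ is the member of the three-parameter family [2–4] with parameters $1$, $1-a^2$, $1-\bar a^2$. Every A-type solution has this form up to scaling, shifts and a constant phase.

To define the breathers, let $\chi(\vartheta)$ be an even, $2\pi$-periodic, analytic function of real $\vartheta$. We call it admissible if it is injective on $[0,\pi]$ and

$$\chi(0)=a,\qquad \chi(\pi-\vartheta)=\overline{\chi(\vartheta)},\qquad \operatorname{Re}\chi>0.$$

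For $n=2N+1$ and $j=1,\dots,2N$, set

$$w_j=(-1)^{j+1}\chi(\pi j/n),\qquad \lambda_j=\sqrt{w_j^2-1},\qquad \operatorname{Im}\lambda_j>0.\tag{3}$$

These eigenvalues are distinct and form $N$ pairs $\lambda,-\bar\lambda$ of counter-propagating breathers. The solution is

$$\psi_N=e^{iz}-2i\sum_{j,l=1}^{2N}\phi_{j,1}\,(\Delta^{-1})_{jl}\,\bar\phi_{l,2},\qquad \Delta_{lj}=\frac{\phi_l^\dagger\phi_j}{\lambda_j-\bar\lambda_l},\tag{4}$$

where, with $\tau_j=w_j(t+\lambda_jz)$,

$$\phi_j=\begin{pmatrix}e^{iz/2}\,[(1+w_j)\cos\tau_j-i\lambda_j\sin\tau_j]\\ e^{-iz/2}\,[i\lambda_j\cos\tau_j-(1+w_j)\sin\tau_j]\end{pmatrix}.\tag{5}$$

For $N=1$ this is a symmetric two-breather collision of the kind studied in [1]. For every $N$, setting $z=0$ gives the initial condition that excites the pattern. The simplest admissible function is

$$\chi(\vartheta)=\operatorname{Re}a+\tfrac i2\rho\cos\vartheta.\tag{6}$$

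Below, $C$ denotes constants independent of $N$, $z$, $t$ and the width $W$. Our first result is the following.

**(I)** *With the choice (6) and $b=2\beta\rho+(1+\rho)A$,*

$$|\psi_N(z,t)-\psi_A(z,t)|\le Ce^{-N}\qquad\text{for}\quad \rho|t|+b|z|\le N/2.\tag{7}$$

Thus the contrast stays fixed while the number of cells grows as $N^2$.

The minimal number of breathers is determined by the spectrum of $\psi_A$. Equation (1) is the compatibility condition of $\Phi_t=U\Phi$ and $\Phi_z=V\Phi$, with

$$U=-i\lambda\sigma_3+Q,\quad Q=\begin{pmatrix}0&\psi\\-\bar\psi&0\end{pmatrix},\quad V=\lambda U+\frac i2\begin{pmatrix}|\psi|^2&\psi_t\\ \bar\psi_t&-|\psi|^2\end{pmatrix}.\tag{8}$$

We normalise $\Phi(0,0)=I$, so that $\Phi$ is entire in $\lambda$ and has unit determinant. Subscripts $0$, $N$ and $A$ refer to $e^{iz}$, $\psi_N$ and $\psi_A$. Introduce

$$X=\lambda\sigma_3-\sigma_2,\qquad Z=\lambda\sigma_2+\sigma_3,\qquad X^2=Z^2=\zeta^2=\lambda^2+1.\tag{9}$$

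Then $\Phi_0=e^{iz\sigma_3/2}e^{-i(t+\lambda z)X}$. The matrices $\sigma_1,Z/\zeta,X/\zeta$ multiply like the Pauli matrices $\sigma_1,\sigma_2,\sigma_3$. Hence, at $z=0$, $U_A=-iX-if\sigma_1$ is conjugate to $-i\zeta\sigma_3-if\sigma_1$ by a matrix independent of $t$.

This is the spectral problem of the ordinary cn wave in the variable $\zeta$. Its Floquet multipliers are $e^{\mp ipD}$, where the quasi-momentum $p$ is known (see, e.g., [13]). It is real at the zeros of $y$ and satisfies

$$\frac{dp}{d\zeta}=\frac{\zeta^2-c}{y},\qquad y^2=(\zeta^2-a^2)(\zeta^2-\bar a^2),\qquad c=\frac{\beta^2}{4}\Big(\frac{2\mathbf E}{\mathbf K}-1\Big).\tag{10}$$

The growth exponent $\gamma(\zeta)=|\operatorname{Im}p|$ is continuous and symmetric about both axes. It obeys $\gamma\le|\operatorname{Im}\zeta|$, because the Hermitian part of $-i\zeta\sigma_3-if\sigma_1$ is $\sigma_3\operatorname{Im}\zeta$.

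The spectrum $\gamma=0$ consists of the real $\zeta$ axis and complex bands. Let $\mu$ be the measure $|dp|/\pi$ on the complex bands, $\mu_+$ its part in the upper half plane, and $\kappa$ the mass of $\mu_+$. For $c>0$, that is, for $k$ below about $0.909$,

$$\kappa=\frac2\pi\left|\int_{\sqrt c}^{a}\frac{\zeta^2-c}{y}\,d\zeta\right|,\tag{11}$$

with the path in the first quadrant. For small $k$ this gives $\kappa\simeq\rho/\pi$.

By an $M$-breather solution we mean the result of any $M$ Darboux transformations of the unit plane wave, times a constant phase. Asymmetric collisions, repeated eigenvalues, Akhmediev breathers and rogue waves are all allowed. Its mean error on a board of width $W$ is

$$\mathcal E=\frac1W\int_{-W/2}^{W/2}|\psi(0,t)-\psi_A(0,t)|\,dt.$$

The following statements hold for all $\beta$ and $k$.

**(II)** *If $\kappa'>\kappa$, there is $\epsilon>0$ such that, for all large $W$, some solution with at most $\kappa'W$ breathers satisfies $|\psi-\psi_A|\le Ce^{-\epsilon W}$ on $|t|\le W/2$, $|z|\le\epsilon W$.*

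**(III)** *If $\kappa'<\kappa$, there is $\epsilon>0$ such that, for all large $W$, every solution with at most $\kappa'W$ breathers has $\mathcal E\ge\epsilon$.*

**(IV)** *Take any sequence of $M$-breather solutions with $W\to\infty$, $\mathcal E\to0$ and $M/W\to\kappa$. With $\zeta_j^2=\lambda_j^2+1$, the measures*

$$\eta_W=\frac1{2W}\sum_{j=1}^M\big(\delta_{\zeta_j}+\delta_{-\zeta_j}+\delta_{\bar\zeta_j}+\delta_{-\bar\zeta_j}\big)$$

*converge weakly to $\mu$.*

Sequences as in (IV) exist by (II).

We begin the proofs with the shape of the bands. By (10), the spectrum consists of analytic curves that cross only at zeros of $dp/d\zeta$. Near infinity $p$ is univalent, so only the real axis remains there. Exactly one arc ends at $a$, where $(p-p(a))^2$ is a local coordinate, and likewise at the other zeros of $y$. The spectrum cannot enclose a region, since $\gamma$ is positive and harmonic off it.

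Suppose $c>0$. The arc that leaves $\sqrt c$ upwards cannot return to the real axis. It cannot meet the imaginary axis either, since it would then coincide with its mirror image and return at $-\sqrt c$. It therefore ends at $a$. The complex bands are thus an analytic arc from $\bar a$ to $a$ in the right half plane and its mirror image. This gives (11). The case $c\le0$ is treated after the proof of (II).

Two growth estimates will be needed. Powers of a $2\times2$ matrix grow at most like powers of its spectral radius times a linear factor. Hence, uniformly for $\lambda$ in compact sets,

$$\|\Phi_A(0,t)\Phi_A(0,t')^{-1}\|\le C(1+|t-t'|)\,e^{\gamma|t-t'|}.\tag{12}$$

The Hermitian part of $V$ is $\sigma_3\operatorname{Im}\lambda^2+iQ\operatorname{Im}\lambda$. Also $\operatorname{Im}\lambda^2=\operatorname{Im}\zeta^2$ and $|\operatorname{Im}\lambda|\le1+|\operatorname{Im}\zeta|$. Therefore

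$$\|\Phi_A(z,t)^{\pm1}\|\le C(1+|t|)\exp\Big\{\gamma|t|+\big[\,|\operatorname{Im}\zeta^2|+A(1+|\operatorname{Im}\zeta|)\big]|z|\Big\}.\tag{13}$$

Next we recall the standard properties of the Darboux transformation [14]. An $M$-breather solution has a monic matrix polynomial $P(z,t;\lambda)$ of degree $M$ such that $P\Phi_0$ solves (8). Its determinant is $\Pi(\lambda)=\prod_j(\lambda-\lambda_j)(\lambda-\bar\lambda_j)$, and for real $\lambda$ it is a multiple of a unitary matrix. A constant phase of $\psi$ only multiplies $P$ by a constant unitary matrix.

For distinct eigenvalues and nonzero plane-wave eigenfunctions $\phi_j$, the polynomial is uniquely fixed by

$$P(\lambda_j)\phi_j=0,\qquad P(\bar\lambda_j)\sigma_2\bar\phi_j=0,$$

and the field is given by (4).

The vectors (5) are $\phi_j=\Phi_0(\lambda_j)(1+w_j,\,i\lambda_j)^T$. At the origin they satisfy

$$Z(\lambda_j)\phi_j=w_j\phi_j,\qquad Z(\bar\lambda_j)\sigma_2\bar\phi_j=-\bar w_j\,\sigma_2\bar\phi_j.$$

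The set $\{w_j\}$ is invariant under $w\mapsto-\bar w$, and $\prod_j(Z-w_j)$ is monic of degree $2N$ in $\lambda$. By uniqueness, it equals $P(0,0)$. Dividing $P$ by $\zeta^{2N}$, we find that

$$\Phi\,g(Z)\,\Phi_0^{-1}=I+O(1/\lambda)\quad\text{is analytic at }\lambda=\infty\tag{14}$$

for $\Phi=\Phi_N$ and $g(x)=g_N(x)=\prod_j(1-w_j/x)$.

The central observation is that (14) also holds for $\Phi=\Phi_A$, with

$$g_A(x)=\sqrt{(1-a/x)(1+\bar a/x)}.$$

This is the square root of a two-breather factor. A related elementary formula is known for finite-gap eigenfunctions at the point of maximal amplitude [15].

To prove it, note that $f''+2f^3+4\operatorname{Re}(a^2)f=0$. With the Pauli relations, this shows that

$$L=\big(\zeta^2-\operatorname{Re}(a^2)-\tfrac12f^2\big)X-\tfrac12f'Z+\zeta^2f\sigma_1\tag{15}$$

satisfies $L_t=[U_A,L]$ at $z=0$. Since $ZX=-XZ=i\zeta^2\sigma_1$, its value at the origin is

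$$L_0=(Z-a)(Z+\bar a)X=y\,g_A(Z)\,X\,g_A(Z)^{-1},$$

where $y\sim\zeta^2$ and $\zeta\sim\lambda$ at infinity.

Extend $L$ to all $z$ as the entire function $\Phi_AL_0\Phi_A^{-1}$. Because (15) is periodic, $\Phi_A(0,D)$ commutes with $L_0$. Hence the traceless part of the monodromy matrix $\Phi_A(z,t+D)\Phi_A(z,t)^{-1}$ equals $L(z,t)$ times a scalar independent of $z$ and $t$.

The monodromy matrix has the standard asymptotics $e^{-i\lambda D\sigma_3}+o(e^{D|\operatorname{Im}\lambda|})$. On the circles $|\lambda|=(m+\frac12)\pi/D$, $m\to\infty$, its traceless part is therefore $-i\sin(\lambda D)(\sigma_3+o(1))$. Comparison with the origin gives $L(z,t)=\lambda^3(\sigma_3+o(1))$ on these circles. By Liouville's theorem, $L(z,t)$ is a cubic polynomial with leading term $\lambda^3\sigma_3$.

Now let $F_0=\frac12(I+X\sigma_3/\zeta)$, so that $X=\zeta F_0\sigma_3F_0^{-1}$. Consider the two pairs

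$$(\Phi,F)=(\Phi_0,\,F_0),\qquad(\Phi,F)=(\Phi_A,\,g_A(Z)F_0).$$

The matrix $S=\Phi F\sigma_3F^{-1}\Phi^{-1}$ equals $iU_0/\zeta$ for the first pair and $L/(\zeta y)$ for the second. In both cases $B=\frac12(I+S\sigma_3)$ is analytic at infinity, equals $I+O(1/\lambda)$, and satisfies $SB=B\sigma_3$. Thus $\Lambda=B^{-1}\Phi F$ is diagonal.

From $\Lambda_t\Lambda^{-1}=B^{-1}UB-B^{-1}B_t$, the off-diagonal part of $B^{-1}UB$ is $O(1/\lambda)$. This matrix is traceless with determinant $\lambda^2+|\psi|^2$, so its diagonal part is $-i\big(\lambda+|\psi|^2/(2\lambda)\big)\sigma_3+O(\lambda^{-3})$. Using the expression for $V$ in (8), we obtain

$$\Lambda_t\Lambda^{-1}=-i\lambda\sigma_3+O(1/\lambda),\qquad \Lambda_z\Lambda^{-1}=-i\lambda^2\sigma_3+O(1/\lambda).$$

Integration from the origin gives $\Phi Fe^{i(\lambda t+\lambda^2z)\sigma_3}=I+O(1/\lambda)$ for both pairs. Their quotient is (14) for $\psi_A$.

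The comparison of $\psi_N$ with $\psi_A$ now reduces to a scalar problem. Even functions of $Z$ are scalars, so only the odd part $h(x)$ of $\log(g_N/g_A)$ matters. From (3),

$$h(x)=-\frac14\sum_{j=0}^{2n-1}(-1)^j\,\ell(\pi j/n),\qquad \ell(\vartheta)=\log\frac{x-\chi(\vartheta)}{x+\chi(\vartheta)}.\tag{16}$$

The terms $j=0$ and $j=n$ come from $g_A$, and each other node occurs twice. Any branch of $\ell$ continuous in $\vartheta$ is even and periodic, and all such branches give the same sum. Hence (16) continues $h$ to an odd analytic function outside the arcs $\pm\chi$.

Suppose $\chi$ is analytic on the strip $|\operatorname{Im}\vartheta|\le s$. Let $\mathcal K_s$ be the image of this strip together with its reflections in the axes and the origin. For $x$ in a compact set disjoint from $\mathcal K_s$, the derivative $\ell'$ is analytic and bounded on the strip. The Fourier coefficients therefore obey $|\hat\ell_m|\le Ce^{-s|m|}/|m|$. As in the error formula for the trapezoidal rule [16], the alternating sum selects the odd multiples of $n$:

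$$|h(x)|=\frac n2\Big|\sum_{m\ \mathrm{odd}}\hat\ell_{mn}\Big|\le Ce^{-ns}.$$

We transfer this estimate to the fields by a closed-contour argument of the type used in [10,17]. Let $\Omega$ be a small neighbourhood of $\{\lambda:\zeta\in\mathcal K_s\}$, with smooth boundary $\Gamma$ avoiding $\pm i$. Put

$$Y=\Phi_N\Phi_A^{-1},\qquad J=\Phi_A\,e^{h(Z)}\,\Phi_A^{-1},\qquad h(Z)=Z\,h(\zeta)/\zeta.$$

The matrix $Y$ is entire. The product $R=YJ$ is analytic outside $\Omega$, and by (14) it equals $I+R_1/\lambda+\dots$ at infinity. The equation $R_t=U_NR-RU_A$ gives $\psi_N-\psi_A=2i(R_1)_{12}$. By Cauchy's formula, for $\lambda\in\Omega$,

$$Y(\lambda)=I-\frac1{2\pi i}\oint_\Gamma\frac{Y(J-I)}{\lambda'-\lambda}\,d\lambda',\qquad R_1=\frac1{2\pi i}\oint_\Gamma Y(J-I)\,d\lambda'.$$

The Cauchy operator is bounded on $L^2(\Gamma)$. Once $\max_\Gamma\|J-I\|$ is small enough, the first identity gives $\|Y\|_{L^2(\Gamma)}\le C$. The second then yields

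$$|\psi_N-\psi_A|\le Ce^{-ns}\max_\Gamma\|\Phi_A(z,t)\|^2,\tag{17}$$

provided the right-hand side is below a fixed positive constant.

Statement (I) follows by taking (6) and $s=1$. On $\mathcal K_1$ we have

$$|\operatorname{Im}\zeta|\le\tfrac12\rho\cosh1<\rho,\qquad |\zeta|\le|a|\sqrt{1+\cosh^21}<\beta.$$

The strict inequalities persist on a nearby $\Gamma$, where (13) gives $\|\Phi_A\|\le Ce^{\rho|t|+b|z|}$. Thus (17) proves (7) for large $N$. Enlarging $C$ covers the finitely many remaining values.

To prove (II), we place the eigenvalues on the bands. Let $c>0$. Parametrise the band from $\bar a$ to $a$ proportionally to arc length by $\cos\vartheta\in[-1,1]$. This defines an admissible $\chi$. The function $p(\chi(\vartheta))$ continues analytically along the real $\vartheta$ axis, because the cosine removes the square roots at the end points. It is real there. The function $|dp/d\vartheta|$ is continuous, even and $\pi$-periodic, with mean $\kappa$.

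Choose a polynomial $q$ in $\cos2\vartheta$ with $q>|dp/d\vartheta|$ and mean $\kappa_1<\kappa'$. Take $\kappa_1^{-1}\int_0^\vartheta q\,d\vartheta$ as the new angle. Then $\chi$ remains admissible, and $|dp/d\vartheta|<\kappa_1$ on the real axis. The same bound holds on some strip $|\operatorname{Im}\vartheta|\le s$, so $\gamma\le\kappa_1s$ on $\mathcal K_s$.

Fix $\kappa_2\in(\kappa_1,\kappa')$ and choose $\Gamma$ so that $\gamma\le\kappa_2s$ on it. Let $2N$ be the largest even integer not exceeding $\kappa'W$. For $|t|\le W/2$, Eq. (13) bounds the right-hand side of (17) by

$$CW^2\exp\big[-(\kappa'-\kappa_2)sW+C|z|\big].$$

This proves (II) for $c>0$.

For the remaining moduli only the nodes change. If $c<0$, no arc leaves the real axis. The band in the upper half plane has two end points and no loops, so it is a single analytic arc from $a$ to $-\bar a$. Parametrise it with $\chi(\pi-\vartheta)=-\overline{\chi(\vartheta)}$. Take $n=2N$, use (3) for $j<n$, and add $w_n=0$. Equation (16) is unchanged.

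If $c=0$, three spectral curves cross at the origin, and one of them is an analytic arc from $a$ to $-a$. Parametrise it with $\chi(\pi-\vartheta)=-\chi(\vartheta)$. Take $n=2N+1$, and let the $w$'s be $\chi(\pi j/n)$ and $-\overline{\chi(\pi j/n)}$ for odd $j<n$. Then (16) holds with $\ell=\log[(x-\chi)(x+\bar\chi)]$.

In both cases the $\lambda_j$ are distinct and nonreal, the set $\{w_j\}$ is invariant under $w\mapsto-\bar w$, and the arc has $\mu$-mass $\kappa$. These are the only other properties used above, so (II) holds for all $k$.

We now turn to the lower bound, which uses a comparison principle of classical potential theory [18]. Let $G$ be the Green function of a simply connected domain. Let $\nu$ and $\nu'$ be finite positive measures in it, with potentials $G\nu\ge G\nu'$ almost everywhere, and hence everywhere. Then their masses obey $|\nu|\ge|\nu'|$. Indeed, after mapping to the unit disc, Jensen's formula gives the mean of $G\nu$ on the circle $|x|=e^{-\tau}$ as

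$$\int\min\big(\tau,\log(1/|x|)\big)\,d\nu=\tau|\nu|+o(\tau),\qquad \tau\to0.$$

There is also an equality case. Suppose $\nu'$ lies on finitely many analytic arcs that do not disconnect the domain and reach its boundary at only finitely many points. If $|\nu|=|\nu'|$, then $\nu=\nu'$. To see this, note that $G\nu-G\nu'$ is nonnegative, is superharmonic off the arcs, and has circular means $o(\tau)$. Unless it vanishes off the arcs, it is positive there. Hopf's lemma would then bound it below by a positive multiple of $1-|x|$ near a boundary arc, contradicting the size of the means.

Consider any sequence of $M$-breather solutions with $W\to\infty$, $\mathcal E\to0$ and $M/W\to\kappa_0<\infty$. Let $T(\lambda)$ be the transfer matrix across $[-W/2,W/2]$ at $z=0$. For every $\epsilon>0$, Eq. (12) and Gronwall's inequality give $\|T\|\le C_\epsilon\exp[(\gamma+\epsilon+C_\epsilon\mathcal E)W]$. Since $\det T=1$, it follows that, uniformly on compact sets,

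$$\log\|T^{\pm1}\|\le W\gamma+o(W).\tag{18}$$

Write $\lambda=(\omega-1/\omega)/2$ and $\zeta=(\omega+1/\omega)/2$. The vector $v=(\omega,-i)^T$ satisfies $Xv=\zeta v$. Hence the vectors $m_\pm(\omega)=P(0,\pm W/2;\lambda)\,v$ are related by $Tm_-=e^{-iW\zeta}m_+$. Apart from finitely many points, (18) gives

$$\Big|\log\frac{\|m_-(\omega)\|}{\|m_+(\omega)\|}-W\operatorname{Im}\zeta\Big|\le W\gamma+o(W).\tag{19}$$

The collision need not be symmetric, so we symmetrise by defining

$$H(\zeta)=\tfrac14\log\big(\|m_+(\omega)\|\,\|m_+(1/\omega)\|\,\|m_-(\bar\omega)\|\,\|m_-(1/\bar\omega)\|\big).$$

This is a single-valued subharmonic function on the whole $\zeta$ plane, equal to $(M+\frac12)\log|\zeta|+O(1)$ at infinity. Up to a constant, it is therefore $\int\log|\zeta-\xi|\,d\nu_W(\xi)$ for a positive measure $\nu_W$ of mass $M+\frac12$. Applying (19) at $\omega$, $1/\omega$, $\bar\omega$ and $1/\bar\omega$, we obtain, for $\operatorname{Im}\zeta>0$,

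$$\int\log\Big|\frac{\zeta-\bar\xi}{\zeta-\xi}\Big|\,d\nu_W(\xi)=H(\bar\zeta)-H(\zeta)\ge W(\operatorname{Im}\zeta-\gamma)-o(W).\tag{20}$$

For $\operatorname{Im}\xi>0$ the kernel in (20) is the Green function $G$ of the upper half plane. Elsewhere it is nonpositive. Along a subsequence, $\nu_W/W$ converges vaguely to a measure $\nu$ of mass at most $\kappa_0$. We can pass to the limit in (20), because the kernel integrated against a test function of $\zeta$ is continuous in $\xi$ and vanishes at infinity. If $\nu_+$ is the part of $\nu$ in the upper half plane, then

$$G\nu_+\ \ge\ \operatorname{Im}\zeta-\gamma\ \ge\ G\mu_+.$$

The last step is the Riesz decomposition. The function $\operatorname{Im}\zeta-\gamma$ is nonnegative and superharmonic. Its Riesz measure is $\mu_+$, because the normal derivative of $\gamma$ jumps by $2|dp/d\zeta|$ across a band.

The comparison principle now gives $\kappa_0\ge|\nu_+|\ge\kappa$. A failure of (III) would produce such a sequence with $\kappa_0<\kappa$, so (III) is proved.

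Finally, suppose $\kappa_0=\kappa$. The equality case gives $\nu=\mu_+$, and it remains to relate $\nu$ to the eigenvalues. The determinant of the columns $m_\pm(\omega)$ and $m_\pm(-1/\omega)$ has modulus $|2\zeta\,\Pi(\lambda)|$. Hadamard's inequality therefore gives

$$r(\zeta)=H(\zeta)+H(-\zeta)-\log|2\zeta|-\tfrac12\log|\Pi(\lambda)\Pi(-\lambda)|\ \ge\ 0,\tag{21}$$

where $\Pi(\lambda)\Pi(-\lambda)=\prod_j(\zeta^2-\zeta_j^2)(\zeta^2-\bar\zeta_j^2)$.

For real $\omega$ the two columns are orthogonal, so $r$ vanishes on the real rays $|\zeta|\ge1$. It is continuous near these rays and bounded at infinity. Let $G'$ be the Green function of the plane slit along the rays, and $\check\nu_W$ the image of $\nu_W$ under $\zeta\mapsto-\zeta$. Then

$$r=G'\big(\delta_0+W\eta_W-\nu_W-\check\nu_W\big).$$

Divide by $W$ and pass to the limit as before. Every vague limit $\eta$ of $\eta_W$ satisfies $G'\eta\ge G'\mu$, while $|\eta|\le2\kappa=|\mu|$. The bands do not disconnect the slit plane, so the equality case gives $\eta=\mu$. No mass is lost, and the convergence is weak. This proves (IV).

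The condition $M/W\to\kappa$ in (IV) cannot be dropped. By (13) and (17), every admissible arc from $\bar a$ to $a$ produces the same limiting field, even if it is far from the bands. It is the minimal number of breathers that forces the discrete spectrum to become the continuous one.

In conclusion, explicit multi-breather collisions remove the trade-off between the size and the contrast of chess-board patterns, and their infinite limit is exactly the A-type solution. The minimal number of breathers per unit width is $\kappa$, and the eigenvalues of every optimal family fill the complex bands with density $|dp|/\pi$. The threshold is sharp for the transverse width and refers to the complex field. The length of the board in $z$ also grows linearly with the number of breathers, but we have not optimised that constant or studied the effect of noise.
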